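\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the optimal gradient estimates for a perfect conductor close to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Xu obtained optimal pointwise bounds, in every dimension, for the electric field between a convex perfect conductor and a nearby outer boundary. Their proof iterates local energy estimates. We derive both the upper and the lower bound from a comparison with one harmonic polynomial of degree two, followed by the classical local gradient estimate. The same argument covers elliptic equations in divergence form, with no need for a corrector.
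\end{abstract}

\section{Introduction and main results}

In a composite of high contrast, the electric field concentrates in thin gaps. A gap may separate two inclusions, or an inclusion from the boundary of the matrix. In the second case the applied potential varies along one wall of the gap, and a sharp estimate has to account for this variation. This paper gives a short proof of such an estimate.

For conductivities bounded away from $0$ and $\infty$, the field stays bounded as the width $\varepsilon$ of the gap between two inclusions tends to zero, by work of Li and Vogelius \cite{lv} and Li and Nirenberg \cite{ln}. Between two perfect conductors in the plane it generically has order $\varepsilon^{-1/2}$; see Ammari, Kang and Lim \cite{akl}, Ammari, Kang, Lee, Lee and Lim \cite{aklll}, and Yun \cite{y}. Bao, Li and Yin \cite{bly} found the rates $|\varepsilon\ln\varepsilon|^{-1}$ for $n=3$ and $\varepsilon^{-1}$ for $n\geq4$. Dong and Yang \cite{dy} survey the subject.

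For a conductor near the outer boundary, the case of two disks was treated in \cite{aklll}. Li and Xu \cite{lx} proved pointwise estimates for convex shapes in all dimensions, and refinements were given in \cite{chx,z}. The proof in \cite{lx} constructs two approximate solutions, estimates their Laplacians, and bounds the total energy of the errors. It then localizes this energy by iterating a Caccioppoli inequality, in two separate regimes, as in \cite{llby}. The other proofs of such boundary estimates that we know also rest on this iteration, which remains a standard tool in thin gaps \cite{jlx,dx}.

The maximum principle has been used for two conductors by Bao, Li and Yin \cite{bly}, Gorb and Novikov \cite{gn}, Ciraolo and Sciammetta \cite{cs}, and Sherman and Weinkove \cite{sw}. There the potential is constant on each wall of the gap. For insulators, see Weinkove \cite{w}, whose auxiliary functions are built from $|x'|^2$ and $x_n^2$, and Ma \cite{ma}. We show that the maximum principle also handles variable Dirichlet data, and gives the pointwise bounds of \cite{lx} directly.

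Let $D\subset\mathbb R^n$, $n\geq2$, be a bounded open set, and let $D_1\Subset D$ be open and strictly convex. Both have $C^{2,\alpha}$ boundary, $0<\alpha<1$. Write
\[
\Omega=D\setminus\overline D_1,\qquad \varepsilon=\dist(D_1,\partial D),\qquad d(x)=\dist(x,\overline{PP_1}),
\]
where $\overline{PP_1}$ is the shortest segment joining the two boundaries, $P\in\partial D$ and $P_1\in\partial D_1$. As in \cite{lx}, the boundaries are relatively strictly convex at this segment and stay apart elsewhere. These assumptions are written out in \eqref{hyp1} and \eqref{hyp2}. A constant is \emph{universal} if it depends only on $n$, $\alpha$, the constants in these assumptions, and bounds for the diameter of $D$ and the $C^{2,\alpha}$ norms of the boundaries. The letters $C$ and $c$ denote positive universal constants, and $a\simeq b$ means $b/C\leq a\leq Cb$.

Given $\varphi\in C^2(\partial D)$, the potential $u$ and the constant $C_1$ are determined by
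\begin{equation}\label{problem}
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
u=C_1&\text{on }\overline D_1,\\
\int_{\partial D_1}\partial_\nu u=0,\\
u=\varphi&\text{on }\partial D.
\end{cases}
\end{equation}
Here $\nu$ points out of $D_1$, and derivatives on $\partial\Omega$ are taken from within $\Omega$. Let $v_0,v_1\in C^1(\overline\Omega)$ be the harmonic functions with
\begin{equation}\label{data}
\begin{aligned}
v_0&=0\ \text{ on }\partial D_1,&\qquad v_0&=\varphi-\varphi(P)\ \text{ on }\partial D,\\
v_1&=1\ \text{ on }\partial D_1,& v_1&=0\ \text{ on }\partial D.
\end{aligned}
\end{equation}
Set
\[
Q[\varphi]=\int_{\partial D_1}\partial_\nu v_0,\qquad
\rho_n(\varepsilon)=
\begin{cases}
\sqrt\varepsilon,&n=2,\\
1/|\ln\varepsilon|,&n=3,\\
1,&n\geq4.
\end{cases}
\]
The following is \cite[Theorem 1.1]{lx}, with the condition for the lower bound made explicit.

\begin{theorem}\label{thm1}
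Let $0<\varepsilon<1/2$, and let $u\in H^1(D)$ solve \eqref{problem}. Then $|Q[\varphi]|\leq C\|\varphi\|_{C^2(\partial D)}$, and
\begin{equation}\label{upper}
|\nabla u(x)|\leq\frac{C\rho_n(\varepsilon)|Q[\varphi]|}{\varepsilon+d(x)^2}
+C\left(\frac{d(x)}{\varepsilon+d(x)^2}+1\right)\|\varphi\|_{C^2(\partial D)},\qquad x\in\overline\Omega.
\end{equation}
Moreover, there is a universal constant $C_*$ such that
\begin{equation}\label{lower}
|\nabla u(x)|\geq\frac{\rho_n(\varepsilon)|Q[\varphi]|}{C\varepsilon}\qquad\text{for every }x\in\overline{PP_1},
\end{equation}
whenever
\begin{equation}\label{cond}
|Q[\varphi]|\geq C_*\frac{\varepsilon}{\rho_n(\varepsilon)}\|\varphi\|_{C^2(\partial D)}.
\end{equation}
In particular, if $\|\varphi\|_{C^2(\partial D)}=1$ and $|Q[\varphi]|\geq c^*>0$, then \eqref{lower} holds for $\varepsilon\leq(c^*/C_*)^2$, with $C$ independent of $c^*$.
\end{theorem}

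\begin{remark}
In \cite{lx} the data are normalized in the same way, and the hypothesis for \eqref{lower} is written simply as $|Q[\varphi]|\geq c^*$. The proof there absorbs a bounded term into the singular one, so it tacitly takes $\varepsilon$ small in terms of $c^*$. This cannot be avoided. In the plane, let $D_1=B_1(0,0)$ and $D=B_2(-\frac34,0)$, so that $P_1=(1,0)$, $P=(\frac54,0)$ and $\varepsilon=\frac14$. In polar coordinates,
\[
u=(r^2-r^{-2})\cos2\theta-2(r-r^{-1})\cos\theta
\]
solves \eqref{problem} with $C_1=0$ and $\varphi=u|_{\partial D}$. Since $u(P)>0$, formula \eqref{C1} below gives $Q[\varphi]\neq0$. Yet $\nabla u(P_1)=0$.
\end{remark}

The method also proves the second theorem of \cite{lx}. Let $A=(A_{ij})\in C^1(\overline\Omega)$ be symmetric, with $\lambda I\leq A\leq\Lambda I$ and $\lambda>0$. Put $L=\partial_i(A_{ij}\partial_j)$, and let $V_0,V_1$ solve $LV_i=0$ in $\Omega$ with the boundary values \eqref{data}. Fluxes are now computed with the conormal derivative.

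\begin{theorem}\label{thm2}
Let $0<\varepsilon<1/2$, and let $u$ solve \eqref{problem} with $\Delta u$ replaced by $Lu$ and $\partial_\nu u$ by $A\nabla u\cdot\nu$. Set $Q[\varphi]=\int_{\partial D_1}A\nabla V_0\cdot\nu$. Then \eqref{upper} holds, and \eqref{cond} implies \eqref{lower}. The constants depend also on $\lambda$, $\Lambda$ and $\|A\|_{C^1(\overline\Omega)}$.
\end{theorem}

Following \cite{bly,lx}, we start from
\begin{equation}\label{decomp}
u=\varphi(P)+(C_1-\varphi(P))v_1+v_0\qquad\text{in }\Omega.
\end{equation}
Take $P=0$ and $P_1=(0',\varepsilon)$. Our observation is that $v_0^2$ and $|\varepsilon v_1-x_n|$ are both subharmonic, with boundary values that vanish to second order at $P$ and $P_1$. In the gap, both therefore lie below a multiple of the harmonic polynomial
\begin{equation}\label{H}
H(x)=|x'|^2-(n-1)x_n^2+2n\varepsilon^2.
\end{equation}
The first comparison gives \eqref{upper}, and the second gives \eqref{lower}. Quadratic barriers of this kind are classical; see \cite[Section 3.4]{gt}. What we add is their application to these two functions, which replaces the approximate solutions and the iteration.

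Section \ref{sec2} contains the proof of Theorem \ref{thm1}, and Section \ref{sec3} the changes needed for Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

By linearity we assume $\|\varphi\|_{C^2(\partial D)}=1$. We keep the coordinates in which $P=0$ and $P_1=(0',\varepsilon)$. For a small universal $R\leq1$, the part of $\Omega$ in the cylinder $\{|x'|<2R,\ -2R<x_n<\varepsilon+2R\}$ is $\Omega_{2R}$, where
\[
\Omega_r=\{h(x')<x_n<\varepsilon+h_1(x'),\ |x'|<r\}.
\]
The functions $h$ and $h_1$ have universally bounded $C^{2,\alpha}$ norms, and they vanish at $0'$ together with their gradients. The geometric assumptions are that, for some $\kappa_1,\kappa_2>0$,
\begin{gather}
\nabla^2(h_1-h)(0')\geq\kappa_1I,\label{hyp1}\\
\dist(x,\partial D)+\dist(x,\partial D_1)\geq\kappa_2\qquad\text{in }\Omega\setminus\Omega_R.\label{hyp2}
\end{gather}
In \cite{lx}, condition \eqref{hyp2} enters through the existence of a function equal to $1$ on $\partial D_1$ and $0$ on $\partial D$ with universally bounded $C^2$ norm outside the gap.

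By Taylor's formula, $|h|+|h_1|\leq M|x'|^2$ with $M$ universal. We take $R$ so small that $2nMR\leq1$ and
\[
\delta(x'):=\varepsilon+h_1(x')-h(x')\simeq\varepsilon+|x'|^2\qquad\text{for }|x'|<2R.
\]
Then $|x'|\leq d\leq2|x'|$ in $\Omega_R$, while $R\leq d\leq C$ in $\Omega\setminus\Omega_R$. The distance to a Lipschitz graph is comparable to the vertical distance. Using this in $\Omega_R$ and \eqref{hyp2} elsewhere, we get
\begin{equation}\label{width}
\dist(x,\partial D)+\dist(x,\partial D_1)\geq\frac{\varepsilon+d(x)^2}{C},\qquad x\in\overline\Omega.
\end{equation}

\subsection{Reduction to estimates of $v_0$ and $v_1$}

The bounds for $\nabla u$ follow from three estimates, proved in Subsection \ref{secprop}.

\begin{prop}\label{prop1}
With $e_n=(0',1)$, we have
\begin{align}
|\nabla v_1|&\leq\frac{C}{\varepsilon+d^2}&&\text{in }\overline\Omega,\label{e1}\\
|\nabla v_0|&\leq C\left(\frac{d}{\varepsilon+d^2}+1\right)&&\text{in }\overline\Omega,\label{e2}\\
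\Big|\nabla v_1-\frac{e_n}{\varepsilon}\Big|&\leq C&&\text{on }\overline{PP_1}.\label{e3}
\end{align}
\end{prop}

We also need the size of $a_{11}:=\int_\Omega|\nabla v_1|^2$. The next lemma, including the argument for its lower bound, goes back to \cite{bly}; see also \cite{sw}.

\begin{lemma}\label{energy}
$a_{11}\simeq1/\rho_n(\varepsilon)$.
\end{lemma}

\begin{proof}
Along each vertical segment of $\Omega_R$, the function $v_1$ goes from $0$ to $1$. Hence $\int|\partial_nv_1|^2\,dx_n\geq1/\delta(x')$ by the Cauchy--Schwarz inequality. Together with \eqref{e1}, this gives
\[
\int_{|x'|<R}\frac{dx'}{\delta(x')}\leq a_{11}\leq C+C\int_{|x'|<R}\frac{dx'}{\delta(x')}.
\]
The integral is comparable to $\int_0^R\frac{s^{n-2}}{\varepsilon+s^2}\,ds\simeq1/\rho_n(\varepsilon)$, and $1/\rho_n(\varepsilon)\geq\ln2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Green's formula gives $\int_{\partial D_1}\partial_\nu v_1=-a_{11}$. By \eqref{decomp} and the flux condition in \eqref{problem},
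\begin{equation}\label{C1}
C_1-\varphi(P)=\frac{Q[\varphi]}{a_{11}},\qquad
\nabla u=\frac{Q[\varphi]}{a_{11}}\nabla v_1+\nabla v_0.
\end{equation}
Now \eqref{e1}, \eqref{e2} and Lemma \ref{energy} give \eqref{upper}.

By the maximum principle, $|v_0|\leq2(1-v_1)$. Both sides vanish on $\partial D_1$, so $|\partial_\nu v_0|\leq-2\partial_\nu v_1$ there, and $|Q[\varphi]|\leq2a_{11}$. Therefore \eqref{e2}, \eqref{e3} and \eqref{C1} imply
\[
\Big|\nabla u-\frac{Q[\varphi]}{a_{11}\varepsilon}\,e_n\Big|\leq C\qquad\text{on }\overline{PP_1}.
\]
By Lemma \ref{energy}, $|\nabla u|\geq\rho_n(\varepsilon)|Q[\varphi]|/(C_0\varepsilon)-C_0$ on the segment, with $C_0$ universal. Thus \eqref{cond} implies \eqref{lower} if $C_*=2C_0^2$. The last assertion of the theorem follows from $\varepsilon/\rho_n(\varepsilon)\leq\sqrt\varepsilon$.

We have seen that $Q$ is a bounded functional. That its bound can be taken independent of $\varepsilon$ was not needed above, and is shown in Subsection \ref{secQ}.
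\end{proof}

\subsection{Proof of Proposition \ref{prop1}}\label{secprop}

\begin{lemma}\label{barrier}
Let $w\in C(\overline\Omega)$ be subharmonic in $\Omega$, with $w\leq d^2$ on $\partial\Omega$. Then $w\leq C(\varepsilon^2+d^2)$ in $\Omega$.
\end{lemma}

\begin{proof}
The maximum principle gives $w\leq C$. This suffices outside $\Omega_R$, where $d\geq R$. In $\overline\Omega_R$ we have $|x_n|\leq\varepsilon+M|x'|^2$, so $(n-1)x_n^2\leq2(n-1)\varepsilon^2+\frac12|x'|^2$ by the choice of $R$. Hence the harmonic polynomial \eqref{H} satisfies
\[
\tfrac12|x'|^2\leq H\leq|x'|^2+2n\varepsilon^2\qquad\text{in }\overline\Omega_R.
\]
On the top and bottom of $\Omega_R$ we have $w\leq4|x'|^2\leq8H$. On its side we have $w\leq C$ and $H\geq R^2/2$. So $w\leq CH$ on $\partial\Omega_R$, and therefore in $\Omega_R$.
\end{proof}

We pass from values to gradients by the classical interior and boundary estimate \cite[Theorem 8.32 and Corollary 8.36]{gt}, in the following rescaled form. Let $x\in\overline\Omega$ and $0<r\leq1$, and suppose that $B=B_r(x)$ meets at most one of $\partial D$ and $\partial D_1$. If $w\in C^1(\overline\Omega)$ is harmonic and $w=g$ on $B\cap\partial\Omega$, where $g\in C^2(\overline B)$, then
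\begin{equation}\label{local}
|\nabla w(x)|\leq\frac Cr\sup_{B\cap\Omega}|w|+C\sup_B\big(|\nabla g|+r|\nabla^2g|\big).
\end{equation}
The thinness of the gap plays no role here. The set $B\cap\Omega$ is either $B\cap D$ or $B\setminus\overline D_1$, and dilating $B$ to unit size only flattens the one boundary that it meets. So $C$ is universal.

\begin{proof}[Proof of Proposition \ref{prop1}]
Fix $x\in\overline\Omega$ and put $r=c(\varepsilon+d(x)^2)$. Choose $c$ so small that $r\leq\min\{R,\varepsilon+d(x)\}$ and, by \eqref{width}, $B=B_r(x)$ meets at most one boundary. We apply \eqref{local} three times in this ball.

\medskip
\noindent\textbf{STEP 1.} Proof of \eqref{e1}. We have $0\leq v_1\leq1$, and $v_1$ is constant on each boundary. So $|\nabla v_1(x)|\leq C/r$.

\medskip
\noindent\textbf{STEP 2.} Proof of \eqref{e2}. The function $v_0^2$ is subharmonic. It vanishes on $\partial D_1$, and $v_0(y)^2\leq C|y|^2\leq Cd(y)^2$ for $y\in\partial D$. Lemma \ref{barrier} gives
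\[
|v_0|\leq C(\varepsilon+d)\qquad\text{in }\Omega.
\]
Since $d\leq d(x)+r$ in $B$, we have $|v_0|\leq C(\varepsilon+d(x))$ in $B\cap\Omega$. As $g$ we take either $0$ or an extension of $\varphi-\varphi(P)$ with $C^2$ norm at most $C$. Then
\[
|\nabla v_0(x)|\leq C\,\frac{\varepsilon+d(x)}{\varepsilon+d(x)^2}+C\leq C\left(\frac{d(x)}{\varepsilon+d(x)^2}+1\right).
\]

\medskip
\noindent\textbf{STEP 3.} Proof of \eqref{e3}. The function $w_1(y)=\varepsilon v_1(y)-y_n$ is harmonic, and $|w_1|\leq C$. It equals $-h(y')$ on the bottom of $\Omega_R$ and $-h_1(y')$ on the top. Hence $|w_1|\leq Cd^2$ on $\partial\Omega$, and Lemma \ref{barrier}, applied to $\pm w_1/C$, gives
\[
|w_1|\leq C(\varepsilon^2+d^2)\qquad\text{in }\Omega.
\]
Let $x\in\overline{PP_1}$, so that $r=c\varepsilon$. Then $|w_1|\leq C\varepsilon^2$ in $B\cap\Omega$. Also $g=-h$ and $g=-h_1$ both satisfy $|\nabla g|+r|\nabla^2g|\leq C\varepsilon$ in $B$. Therefore $|\varepsilon\nabla v_1(x)-e_n|=|\nabla w_1(x)|\leq C\varepsilon$.
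\end{proof}

\subsection{A uniform estimate of $Q[\varphi]$}\label{secQ}

It remains to show that $|Q[\varphi]|\leq C$. For $n\geq3$ this follows by integrating \eqref{e2} over $\partial D_1$, since $1/|x'|$ is locally integrable in $\mathbb R^{n-1}$.

Let $n=2$, and write $O(1)$ for a universally bounded quantity. In $\Omega_R$, the usual test function $\bar u=(x_2-h(x_1))/\delta(x_1)$ satisfies $0\leq\bar u\leq1$ and $|\partial_1\bar u|\leq C|x_1|/\delta$. By \eqref{e2}, $|\partial_1v_0\,\partial_1\bar u|\leq C/\delta$, and the integral of $1/\delta$ over $\Omega_R$ is $2R$. Also $|\nabla v_0|\leq C$ outside $\Omega_R$ and on its sides. Green's formula in $\Omega_R$ therefore gives
\[
Q[\varphi]=-\int_{\Omega_R}\frac{\partial_2v_0}{\delta}+O(1)
=\int_{-R}^R\frac{\varphi(t,h(t))-\varphi(P)}{\delta(t)}\,dt+O(1).
\]
The numerator is $bt+O(t^2)$ with $|b|\leq C$, and $t^2/\delta(t)\leq C$. Finally, $|\delta(t)-\delta(-t)|\leq C|t|^{2+\alpha}$ by Taylor's formula, so
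\[
\left|\int_{-R}^R\frac{t\,dt}{\delta(t)}\right|
\leq\int_0^R\frac{t\,|\delta(-t)-\delta(t)|}{\delta(t)\delta(-t)}\,dt
\leq C\int_0^Rt^{\alpha-1}\,dt\leq C.
\]
This finishes the proof of Theorem \ref{thm1}.\qed

\subsection{More general domains}

Convexity was used only through \eqref{hyp1}, and Lemma \ref{barrier} does not use even that. Suppose instead that $h_1-h\simeq|x'|^m$ for some $m\geq2$. Taking $r=c(\varepsilon+d(x)^m)$ proves Proposition \ref{prop1} with $\varepsilon+d^m$ in place of $\varepsilon+d^2$. Hence \eqref{upper} holds with the same replacement, and \eqref{cond} implies \eqref{lower}, provided that $1/\rho_n(\varepsilon)$ is replaced by $\int_0^Rs^{n-2}(\varepsilon+s^m)^{-1}ds$.

For $m>2$ the numerator $d$ in \eqref{e2} cannot in general be improved to the $d^{m-1}$ stated in \cite[Subsection 2.4]{lx}. Indeed, suppose that the tangential gradient of $\varphi$ at $P$ is nonzero, and take $x'$ of length $\varepsilon^{1/m}$ in its direction. Then $v_0$ changes by an amount of order $|x'|$ along the vertical segment over $x'$, whose length is of order $\varepsilon$.

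\section{Proof of Theorem \ref{thm2}}\label{sec3}

Constants may now depend also on $\lambda$, $\Lambda$ and $\|A\|_{C^1(\overline\Omega)}$. We only have to adjust the coefficients of $H$.

\begin{lemma}\label{barrier2}
Let $w\in C^1(\overline\Omega)$ satisfy $w\leq1$ and $Lw\geq-1$ weakly in $\Omega$, with $w\leq d^2$ on $\partial\Omega$. Then $w\leq C(\varepsilon^2+d^2)$ in $\Omega$.
\end{lemma}

\begin{proof}
Put $K=((n-1)\Lambda+1)/\lambda$ and $\widetilde H=|x'|^2-Kx_n^2+2(K+1)\varepsilon^2$. Then
\[
L\widetilde H=2\sum_{i<n}A_{ii}-2KA_{nn}+(\partial_iA_{ij})\partial_j\widetilde H\leq-2+C|x|.
\]
Fix $R_1\leq R$, independent of $\varepsilon$, such that $4KM^2R_1^2\leq1$ and $L\widetilde H\leq-1$ in $\Omega\cap B_{3R_1}(0)$. If $\varepsilon\geq R_1$, or at points outside $\Omega_{R_1}$, the claim follows from $w\leq1$.

If $\varepsilon<R_1$, then $\Omega_{R_1}\subset B_{3R_1}(0)$. As in Lemma \ref{barrier}, $\frac12|x'|^2\leq\widetilde H\leq|x'|^2+C\varepsilon^2$ in $\overline\Omega_{R_1}$, and $w\leq C\widetilde H$ on $\partial\Omega_{R_1}$ for some $C\geq1$. Since $L(w-C\widetilde H)\geq0$, the weak maximum principle gives $w\leq C\widetilde H$ in $\Omega_{R_1}$.
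\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Again let $\|\varphi\|_{C^2(\partial D)}=1$, and set $W_1=\varepsilon V_1-x_n$. The maximum principle gives $0\leq V_1\leq1$ and $|V_0|\leq2(1-V_1)$. Moreover,
\[
L(V_0^2)=2A\nabla V_0\cdot\nabla V_0\geq0,\qquad|LW_1|=|\partial_iA_{in}|\leq C.
\]
The boundary values are those of Section \ref{sec2}. So Lemma \ref{barrier2}, applied to $V_0^2/C$ and $\pm W_1/C$, yields
\[
|V_0|\leq C(\varepsilon+d),\qquad|W_1|\leq C(\varepsilon^2+d^2).
\]
The results of \cite{gt} cited above give \eqref{local} for solutions of $Lw=f$, with $Cr\sup|f|$ added on the right. This term appears only for $W_1$ in Step 3, where it is at most $C\varepsilon$. Thus Steps 1--3 prove \eqref{e1}--\eqref{e3} for $V_0$ and $V_1$.

By Green's formula, ellipticity and the proof of Lemma \ref{energy},
\[
a_{11}:=-\int_{\partial D_1}A\nabla V_1\cdot\nu=\int_\Omega A\nabla V_1\cdot\nabla V_1\simeq\frac1{\rho_n(\varepsilon)}.
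\]
On $\partial D_1$ we have $A\nabla V_i\cdot\nu=(A\nu\cdot\nu)\partial_\nu V_i$, so $|V_0|\leq2(1-V_1)$ again gives $|Q[\varphi]|\leq2a_{11}$. The flux condition gives $\nabla u=(Q[\varphi]/a_{11})\nabla V_1+\nabla V_0$, and both bounds follow as they did from \eqref{C1}.
\end{proof}

\end{document}
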